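\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathcal D}
\newcommand{\dd}{\mathsf d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wick}[1]{{:}e^{#1}{:}\,}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{Random Matricial Moment Problems\\ and Gaussian Multiplicative Chaos}
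\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random $p\times p$ matrix measures on the unit circle whose canonical moments (Verblunsky coefficients) $A_k$ are independent, with densities proportional to $\det(I_p-A^*A)^{\kappa k+\delta-2p}$. Such laws arise from the uniform distribution on the matricial moment space. For $p=1$, Chhaibi and Najnudel identified them with Gaussian multiplicative chaos. We prove a matricial version of their theorem. For all parameters, we characterize these laws by quadratic loop equations. For $\delta=p+q$, we show that the $q\times q$ corner of the measure again has independent canonical moments, with the same parameters. We deduce that the measure has rank one and that, for $\kappa\ge1$, each scalar compression is a normalized Gaussian multiplicative chaos up to an equivalent change of probability. Finally, for $\kappa>12p^5$, we construct the whole matrix measure exactly from $p$ Gaussian free fields and $p-1$ white noises. For $p=2$ the construction uses the fields of the $\mathbb H^3$ Wess--Zumino--Witten model.
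\end{abstract}

\section{Introduction}

\subsection{Preliminary: notation}

Fix an integer $p\ge1$. A \emph{matrix measure} on the unit circle $\T$ is a finite measure $M$ with values in the nonnegative Hermitian $p\times p$ matrices. It is \emph{normalized} if $M(\T)=I_p$. We set
\[
\Gamma_k=\int_\T z^k\,dM,\qquad T_n=(\Gamma_{a-b})_{a,b=0}^n,\qquad D_n=\det T_n .
\]
Let $\mathcal C_n$ be the open convex cone of all $(\Gamma_0,\dots,\Gamma_n)$ with $T_n>0$, where $\Gamma_{-k}=\Gamma_k^*$. Its slice $\mathcal M_n=\{\Gamma_0=I_p\}$ is the interior of the moment space. Densities refer to Lebesgue measure on the independent real coordinates.

Let $\LL$ be the group of complex lower triangular matrices with positive diagonal. If $M(\T)=CC^*$ with $C\in\LL$, the \emph{normalization} of $M$ is $M^\circ=C^{-1}MC^{-*}$, where $C^{-*}=(C^*)^{-1}$. Two laws are \emph{equivalent} if they have the same null sets. We write $\partial=\partial/\partial z$, $d^2z$ for area, and $\lesssim$ for an inequality up to a constant factor.

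\subsection{What is proved here?}

The study of a uniformly chosen point of a moment space goes back to \citet{CKS}. Large deviations were obtained by \citet{GL} and \citet{Lo}, and for matrix measures by \citet{GNRW}. Apart from the multivariate part of \citet{Lo}, these works rest on the independence of the canonical moments. The same independence later led to the probabilistic approach to sum rules of \citet{GNR}. On $\T$, the canonical moments of \citet{GNRW} have densities of the form
\begin{equation}\label{dens}
\mathrm{const}\cdot\det(I_p-A_k^*A_k)^{\kappa k+\delta-2p},\qquad A_k^*A_k<I_p .
\end{equation}
The map from canonical moments to measures is highly nonlinear, and limit theorems describe it only asymptotically. We ask for an exact description: which random matrix measure has independent canonical moments with the laws \eqref{dens}?

For $p=1$ and $\delta=1$ these are the laws of \citet{KN} for the circular $\beta$-ensemble, with $\beta=2\kappa$. \citet{CN} proved that, for $\kappa\ge1$, the measure is a normalized Gaussian multiplicative chaos in the sense of \citet{Ka}; see also \citet{LP} and \citet{LN}. Their proof starts from the fact that the logarithm of the limiting reversed orthogonal polynomial is a Gaussian field. For $p>1$ that polynomial is a product of noncommuting factors, and it is not clear what the Gaussian object should be.

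We prove three theorems.
\begin{enumerate}
\item For all parameters, the laws \eqref{dens} are the only solutions of explicit integration by parts formulas in the ordinary moments (Theorem \ref{loop}).
\item If $\delta=p+q$, the $q\times q$ corner of the measure again has independent canonical moments, with the same $\kappa$ and $\delta$ (Theorem \ref{corner}). This identifies the scalar compressions of the measure (Corollary \ref{scalar}).
\item For $\kappa>12p^5$, the whole matrix measure is a normalization of $\psi\psi^*\,m$ under an explicit change of probability (Theorem \ref{gauss}). Here $m$ is a scalar chaos and $\psi$ is a vector of iterated Cauchy transforms of white noises.
\end{enumerate}
The restriction on $\kappa$ in the third result comes from moment estimates, and we have not removed it. The other results include the value $\kappa=2p$, which the uniform moment problem produces.

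The Gaussian construction is inspired by the free field description of the Wess--Zumino--Witten models with target $G^{\C}/G$, due to \citet{GK}. It was made rigorous for $G=SU(2)$ by \citet{GKR}. Our loop equations are a functional form of the equations of \citet{KZ}, and the partial fraction identities used to prove them are of the type found by \citet{SV}. For $p=1$ our vector fields are closely related to the Poisson bracket of the Ablowitz--Ladik equation, see \citet{GN}. Recently \citet{Ba1} constructed probability measures attached to Kac--Moody algebras, and \citet{Ba2} constructed a non-abelian chaos on the circle using differential equations for its correlation functions. We do not compare that chaos with ours. To our knowledge, the canonical moments of a matrix-valued chaos have not been determined before.

Section 2 contains the loop equations and the theorem on corners, and Section 3 the Gaussian construction. Section 4 applies the results to scalar compressions and to the uniform moment problem. The proofs are collected in Section 5, and three integral estimates in the Appendix.

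\section{Matrix measures on $\T$ with independent canonical moments}

\subsection{Canonical moments}

We recall some standard facts, see \citet{DPS} and \citet{DW}. Let $L_k^{-1}$ and $R_k^{-1}$ be the last and the first diagonal block of $T_k^{-1}$. Given the moments of order less than $k$, the admissible $\Gamma_k$ fill a matrix ball with some centre $Z_{k-1}$:
\[
\Gamma_k=Z_{k-1}+L_{k-1}^{1/2}A_kR_{k-1}^{1/2},\qquad A_k^*A_k<I_p .
\]
The matrix $A_k$ is the $k$-th canonical moment. Every sequence of strict contractions is the sequence of canonical moments of a unique normalized measure. On $\mathcal M_n$ one has \citep[Section 5]{GNRW}
\begin{equation}\label{jac}
\frac{D_n}{D_{n-1}}=\prod_{k=1}^n\det(I_p-A_k^*A_k),\qquad
\prod_{k=1}^nd\Gamma_k=\prod_{k=1}^n\det(I_p-A_k^*A_k)^{2p(n-k)}dA_k .
\end{equation}

Use the pairing $\langle f,g\rangle=\int f\,dM\,g^*$. Let $\varphi_k=L_k^{-1/2}z^k+\cdots$ be the matrix polynomial of degree $k$ orthogonal to $1,\dots,z^{k-1}$. Let $\omega_k$ be the one of degree at most $k$ orthogonal to $z,\dots,z^k$, with $\omega_k(0)=R_k^{-1/2}$. Both have Gram matrix $I_p$. Up to constant unitary factors on the left,
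\begin{equation}\label{szego}
\begin{aligned}
\varphi_k&=(I_p-A_kA_k^*)^{-1/2}(z\varphi_{k-1}-A_k\omega_{k-1}),\\
\omega_k&=(I_p-A_k^*A_k)^{-1/2}(\omega_{k-1}-A_k^*z\varphi_{k-1}).
\end{aligned}
\end{equation}
The matrix $\omega_n$ is invertible for $|z|\le1$, and $z^{-n}\varphi_n$ is invertible for $1\le|z|\le\infty$. The Bernstein--Szeg\H o weight
\begin{equation}\label{BS}
W_n=(\varphi_n^*\varphi_n)^{-1}=(\omega_n^*\omega_n)^{-1}\quad\text{on }\T
\end{equation}
has moments $\Gamma_0,\dots,\Gamma_n$ with respect to $d\theta/2\pi$.

\begin{definition}
Let $\kappa,\delta$ be real, with $\kappa k+\delta>2p-1$ for $1\le k\le n$. We denote by $\PP^{p,n}_{\kappa,\delta}$ the law on $\mathcal M_n$ under which $A_1,\dots,A_n$ are independent with densities \eqref{dens}. If $\kappa>0$ and $\kappa+\delta>2p-1$, we denote by $\PP^{p}_{\kappa,\delta}$ the law of the normalized measure all of whose canonical moments are independent with these densities.
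\end{definition}

By \eqref{jac}, the uniform law on $\mathcal M_n$ is the case $\kappa=-2p$, $\delta=2p(n+1)$.

\subsection{Loop equations}

It is convenient to let the total mass vary. Let $\lambda_\delta$ be the measure on $\LL$ whose image under $C\mapsto CC^*$ is $(\det\Gamma_0)^{\delta-2p}d\Gamma_0$. The \emph{lift} $\widehat\Q$ of a law $\Q$ on $\mathcal M_n$ is the image of $\lambda_\delta\otimes\Q$ under
\[
\big(C,(\Gamma_k)\big)\mapsto(C\Gamma_kC^*)_{0\le k\le n}.
\]
It is a Radon measure on $\mathcal C_n$. For $|j|\le n$ and $Y\in\C^{p\times p}$, define a complex vector field $\DD_{j,Y}$ on $\mathcal C_n$ by
\begin{equation}\label{field}
\begin{aligned}
\DD_{j,Y}\Gamma_k&=\sum_{l\in\mathbb Z}(\one_{l\le j}-\one_{l\le k})\,\Gamma_lY\Gamma_{j+k-l}\\
&=\iint\frac{z\,(z^jw^k-z^kw^j)}{z-w}\,M(dz)\,Y\,M(dw),\qquad |k|\le n .
\end{aligned}
\end{equation}
Only indices between $j$ and $k$ occur, so this is a quadratic vector field on $\mathcal C_n$.

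\begin{theorem}\label{loop}
Assume $\kappa k+\delta>2p-1$ for $1\le k\le n$, and let $\Q$ be a probability on $\mathcal M_n$. Then $\Q=\PP^{p,n}_{\kappa,\delta}$ if and only if
\begin{equation}\label{loopeq}
\int\big(\DD_{j,Y}F-\kappa j\,\tr(Y\Gamma_j)\,F\big)\,d\widehat\Q=0
\end{equation}
for all $|j|\le n$, $Y\in\C^{p\times p}$ and $F\in C_c^\infty(\mathcal C_n)$.
\end{theorem}

Independence of the canonical moments can thus be proved without computing any of them.

\subsection{Corners}

The canonical moments of a block of a matrix measure are complicated functions of those of the whole measure. For one value of $\delta$ they are nevertheless independent.

\begin{theorem}\label{corner}
Let $1\le q<p$ and $\kappa>p-q-1$. If $\mu$ has law $\PP^p_{\kappa,p+q}$, then its upper left $q\times q$ block has law $\PP^q_{\kappa,p+q}$.
\end{theorem}

\section{Matrix measures on $\T$: the Gaussian construction}

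\subsection{Free fields and white noises}

Put $s=2/\kappa$, $|z|_+=\max(1,|z|)$ and
\[
\dd(z,w)=\frac{|z-w|}{|z|_+|w|_+},\qquad
\mathcal K(z,w)=\frac1{z-w}+\frac{\one_{|w|>1}}{w}.
\]
Let $X_1,\dots,X_p$ be independent centred Gaussian fields on $\C$ with covariance $-s\log\dd(z,w)$. They are Gaussian free fields with mean zero on $\T$. We write $\wick{X}\sigma$ for the chaos of a field $X$ over a measure $\sigma$. It is the limit of $\exp(X^\epsilon-\frac12\operatorname{Var}X^\epsilon)\,\sigma$ along mollifications $X^\epsilon$, see \citet{RV}. Set
\[
m=\wick{X_1}\frac{d\theta}{2\pi}\ \text{ on }\T,\qquad
N_i=\wick{X_{i+1}-X_i}d^2w\ \text{ on }\C\quad(1\le i<p).
\]
Given the fields, let $\xi_1,\dots,\xi_{p-1}$ be independent circular complex white noises such that $\int f\,d\xi_i$ has variance $\int|f|^2dN_i$. Define column vectors $\psi_i(z)\in\C^{p+1-i}$ by
\begin{equation}\label{psi}
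\psi_p=1,\qquad
\psi_i(z)=\begin{pmatrix}1\\[2pt] \int\mathcal K(z,w)\,\psi_{i+1}(w)\,\xi_i(dw)\end{pmatrix}.
\end{equation}
The integral is a Wiener integral given the fields and the $\xi_j$, $j>i$. By the proof of Lemma \ref{mom}, its variance is finite almost everywhere for each measure against which $\psi_i$ is integrated below. The \emph{matricial chaos} is
\begin{equation}\label{chaos}
M(dz)=\psi_1(z)\psi_1(z)^*\,m(dz).
\end{equation}

\subsection{Canonical moments of the matricial chaos}

\begin{theorem}\label{gauss}
Let $p\ge2$ and $\kappa>12p^5$. Almost surely $M$ is finite and $M(\T)=CC^*$ for some $C\in\LL$. The weight
\[
\mathsf w(M)=\prod_{i=1}^pC_{ii}^{\,4i-2}
\]
is integrable. Under the probability with density $\mathsf w(M)/\E\,\mathsf w(M)$, the measure $M^\circ=C^{-1}MC^{-*}$ has law $\PP^p_{\kappa,0}$. That is, its canonical moments are independent and $A_k$ has density proportional to $\det(I_p-A_k^*A_k)^{\kappa k-2p}$.
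\end{theorem}

\begin{remark}\rm
\begin{enumerate}
\item By Corollary \ref{scalar}(i), the unweighted law of $M^\circ$ is equivalent to $\PP^p_{\kappa,\delta}$ for every admissible $\delta$.
\item For $p=2$, consider $(X_2-X_1)/2$ and the second coordinate of $\psi_1$. Up to constant factors and the choice of metric and zero modes, this is the Witten pair which defines the $\mathbb H^3$ model at level $\kappa+2$ in \citet{GKR}.
\item We expect the theorem to hold for all $\kappa>2p-1$, but we do not prove this.
\end{enumerate}
\end{remark}

\section{Application: scalar compressions and the uniform moment problem}

We use the main theorem of \citet{CN} in the following form. For $\kappa\ge1$ the measure $m/m(\T)$ has law $\PP^1_{\kappa,1}$, where $m$ is the critical chaos if $\kappa=1$. For $\kappa>1$, moreover,
\begin{equation}\label{mass}
m(\T)=\prod_{k\ge1}\frac{1-(\kappa k)^{-1}}{1-|A_k|^2}.
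\end{equation}

\begin{corollary}\label{scalar}
Let $\kappa>0$, $\kappa+\delta>2p-1$, $\mu\sim\PP^p_{\kappa,\delta}$, and let $v\in\C^p$ be a unit vector.
\begin{itemize}
\item[(i)] The laws $\PP^p_{\kappa,\delta}$ with different $\delta$ are equivalent. The law of $v^*\mu v$ is equivalent to $\PP^1_{\kappa,1}$, hence to that of $m/m(\T)$ if $\kappa\ge1$.
\item[(ii)] If $\delta=p+1$ and $\kappa>1$, then for bounded measurable $f$,
\[
\E f(v^*\mu v)=\E\big[m(\T)^{-p}f\big(m/m(\T)\big)\big]\big/\,\E\big[m(\T)^{-p}\big].
\]
\item[(iii)] Almost surely, $d\mu/d\tr\mu$ has rank one $\tr\mu$-almost everywhere.
\end{itemize}
\end{corollary}

In the uniform moment problem the first canonical moments tend to zero, and \citet{GNRW} describe their fluctuations. The last ones remain of order one. We can now describe the measure that they encode.

\begin{corollary}\label{uniform}
Let $A_1,\dots,A_n$ be the canonical moments of a uniform point of $\mathcal M_n$. Let $\mu_n$ be any random normalized measure whose canonical moments begin with $A_n,\dots,A_1$. Then $\mu_n$ converges in law to $\mu\sim\PP^p_{2p,0}$. The measure $\mu$ has rank one. The law of each compression $v^*\mu v$, $|v|=1$, is equivalent to that of the normalized chaos with covariance $-p^{-1}\log|z-w|$.
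\end{corollary}

In particular $\tr\mu$ is singular continuous, of Hausdorff dimension $1-1/(2p)$, since this holds for that chaos \citep{RV}.

\section{Proofs}

\subsection{Proof of Theorem \ref{loop}}

\step{Step 1: the density.}
The map $\Gamma\mapsto C\Gamma C^*$ on $\C^{p\times p}$ has Jacobian $(\det CC^*)^{2p}$. With \eqref{jac}, this shows that the lift of $\PP^{p,n}_{\kappa,\delta}$ has density proportional to
\begin{equation}\label{hn}
h^{(p)}=D_n^{-\kappa-2p}\,(\det L_n)^{\kappa(n+1)+\delta},\qquad \det L_n=D_n/D_{n-1}.
\end{equation}
Indeed, in \eqref{hn} the exponent of $\det(I_p-A_k^*A_k)$ is $\kappa k+\delta-2p-2p(n-k)$, and that of $\det\Gamma_0$ is $\delta-2p-2pn$.

\step{Step 2: the density solves the equations.}
Write $\DD=\DD_{j,Y}$ and $\mathsf t=\tr(Y\Gamma_j)$. We claim that
\begin{equation}\label{three}
\operatorname{div}\DD=2pj\,\mathsf t,\qquad \DD\log D_n=j\,\mathsf t,\qquad \DD L_n=0 .
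\end{equation}
The conjugate of $\DD_{j,Y}$ is $-\DD_{-j,Y^*}$, so we may assume $j\ge0$.

The divergence can be computed in the complex linear coordinates $(\Gamma_k)_{|k|\le n}$. The only term of $\DD\Gamma_k$ containing $\Gamma_k$ is $\Gamma_jY\Gamma_k$ if $k<j$, and $-\Gamma_kY\Gamma_j$ if $k>j$. Also $\DD\Gamma_j=0$. Hence $\operatorname{div}\DD=p\,\mathsf t\,((n+j)-(n-j))$.

Next, in the formula for $\DD\Gamma_{a-b}$ split
\[
\one_{l\le j}-\one_{l\le a-b}=(\one_{l\le j}-\one_{l\le a})+(\one_{l\le a}-\one_{l\le a-b}).
\]
Put $t=j+a-l$ in the first part and $t=a-l$ in the second. In both parts only $0\le t\le n$ contributes. We get $\DD T_n=\mathsf AT_n+T_n\mathsf B$, with blocks
\[
\mathsf A_{at}=(\one_{t\ge a}-\one_{t\ge j})\,\Gamma_{j+a-t}Y,\qquad
\mathsf B_{tb}=\one_{t<b}\,Y\Gamma_{j+t-b}.
\]
Thus $\DD\log D_n=\tr\mathsf A+\tr\mathsf B=j\mathsf t$. The last block column of $\mathsf A$ and the last block row of $\mathsf B$ vanish. Therefore the last diagonal block of $\DD T_n^{-1}=-T_n^{-1}\mathsf A-\mathsf BT_n^{-1}$ vanishes, which proves \eqref{three}.

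It follows that $\operatorname{div}(h^{(p)}\DD)=-\kappa j\,\mathsf t\,h^{(p)}$. This is \eqref{loopeq}.

\step{Step 3: the vector fields span the tangent space of $\{L_n=\mathrm{const}\}$.}
Fix a point of $\mathcal C_n$ and let $W=W_n$ be the weight \eqref{BS}. Let $\mathcal Y=\sum_{|j|\le n}Y_jz^j$ be anti-Hermitian on $\T$. Then $\DD_{\mathcal Y}=\sum_j\DD_{j,Y_j}$ is a real vector field. Subscripts such as $<0$ will denote parts of a Fourier series. Since $W=\sum_k\Gamma_kz^{-k}$, formula \eqref{field} says that $\DD_{\mathcal Y}\Gamma_k$ is the $k$-th moment of
\[
\dot W=-(W\mathcal Y)_{<0}W+W(\mathcal YW)_{>0}=-(GW+WG^*),\qquad G=(W\mathcal Y)_{<0}.
\]

Suppose that $\DD_{\mathcal Y}$ vanishes at our point. The function $W^{-1}$ is a trigonometric polynomial of degree at most $n$. The two sides of
\[
W^{-1}G=\mathcal Y-W^{-1}(W\mathcal Y)_{\ge0}
\]
show that the same holds for $W^{-1}G$, and hence for the Hermitian function $H=W^{-1}\dot WW^{-1}$. So $\int\tr(HWHW)\,d\theta=\int\tr(H\dot W)\,d\theta=0$, which gives $\dot W=0$.

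Then $\varphi_nG\varphi_n^{-1}$ is anti-Hermitian and has only negative frequencies, so $G=0$. Consequently $\omega_n^{-*}\mathcal Y\omega_n^{-1}=\omega_n(W\mathcal Y)\omega_n^{-1}$ is anti-Hermitian and has no negative frequencies. It is therefore constant. The kernel of $\mathcal Y\mapsto\DD_{\mathcal Y}$ thus has real dimension at most $p^2$, and its range has dimension at least $2np^2$. By \eqref{three} the range lies in $\ker dL_n$, which has dimension $2np^2$.

\step{Step 4: uniqueness.}
Suppose that $\Q$ satisfies \eqref{loopeq}, and consider the distribution $u=\widehat\Q/h^{(p)}$ on $\mathcal C_n$. By Step 2, every $\DD_{j,Y}$ annihilates $u$. The action of $C\in\LL$ multiplies all lifts by the same power of $\det C$, so $u$ is $\LL$-invariant.

The group $\LL$ acts transitively on the values of $L_n$, by $L_n\mapsto CL_nC^*$. By Step 3, the smooth vector fields annihilating $u$ therefore span every tangent space. Since $\mathcal C_n$ is connected, $u$ is constant, and $\Q=\PP^{p,n}_{\kappa,\delta}$.\fin

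\subsection{Proof of Theorem \ref{corner}}

Fix $n$, and put $d=p-q$, $\delta=p+q$ and $b=\kappa(n+1)+\delta$. Superscripts $11$, $21$, $22$ denote blocks. Let $\mathbf x$ be the moments of $M^{11}$ up to order $n$. In this proof $\varphi_k,\omega_k,L_k$ refer to $M^{11}$, and $D_k^{11}$ denotes its Toeplitz determinants. We look for coordinates in which $h^{(p)}$ factorizes.

\step{Step 1: coordinates.}
Let $x=(I_q\ \,0)$ and $y=(0\ \,I_d)$. For $0\le k\le n$ put
\[
u_k=\langle z^ky,\varphi_nx\rangle,\qquad v_k=\langle z^ky,\omega_nx\rangle .
\]
Let $S=(S_{jk})_{j,k=0}^n$ be the Gram matrix of $y,\dots,z^ny$ after their projections on the span of $x,\dots,z^nx$ are removed. Let $S'$ be the same matrix with $n-1$ in place of $n$. Then $D_n=D_n^{11}\det S$ and $D_{n-1}=D^{11}_{n-1}\det S'$.

By shift invariance, $S'$ is also the Gram matrix of $zy,\dots,z^ny$ after their projections on the span of $zx,\dots,z^nx$ are removed. Hence
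\begin{equation}\label{displ}
S'_{jk}=S_{jk}+u_ju_k^*=S_{j+1,k+1}+v_{j+1}v_{k+1}^*,\qquad 0\le j,k<n .
\end{equation}
This identity only uses the positivity of the Toeplitz matrix of $\mathbf x$. It shows that $S$ and $S'$ are functions of
\[
\mathbf y=(u_0,\dots,u_{n-1},\,v_1,\dots,v_n,\,S_{00},\dots,S_{n0})
\]
alone. Put $c=u_nL_n^{-1/2}$. We show that $(\mathbf x,c,\mathbf y)$ are coordinates and compute the Jacobian.

Let $\mathcal F_k$ be the coefficient matrix of the family $\{z^i\varphi_k,z^i\omega_k\}_{0\le i<k}$ in the monomials of degree less than $2k$. The block matrix in \eqref{szego} has determinant one. We may thus replace $(\varphi_k,\omega_k)$ by $(z\varphi_{k-1},\omega_{k-1})$ without changing $|\det\mathcal F_k|$. The new family consists of $\omega_{k-1}$, of $z^k\varphi_{k-1}$, and of $z$ times the family of order $k-1$. Therefore
\[
|\det\mathcal F_k|=|\det\mathcal F_{k-1}|/\det L_{k-1},\qquad\text{so}\qquad|\det\mathcal F_n|=1/D^{11}_{n-1}.
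\]

For fixed $\mathbf x$, the map $(\Gamma_k^{21})_{|k|\le n}\mapsto(u_0,\dots,u_n,v_1,\dots,v_n)$ is linear. On each of the $d$ rows it is given by the adjoint of the coefficient matrix of the family of order $n$, completed by $z^n\varphi_n$. Adding $z^n\varphi_n$ and passing from $u_n$ to $c$ each multiply the determinant by $(\det L_n)^{-1/2}$. The resulting determinant has modulus $1/D_n^{11}$. Finally $\Gamma^{22}_k\mapsto S_{k0}$ is a translation when the other blocks are fixed.

Lebesgue measure is therefore $(D_n^{11})^{2d}\,d\mathbf x\,dc\,d\mathbf y$. By \eqref{hn}, the lift of $\PP^{p,n}_{\kappa,\delta}$ is proportional to
\begin{equation}\label{product}
h^{(q)}(\mathbf x)\,d\mathbf x\;dc\;g(\mathbf y)\,d\mathbf y,\qquad
g=(\det S)^{b-\kappa-2p}(\det S')^{-b}\,\one_{S>0}.
\end{equation}

\step{Step 2: integrating out the other blocks.}
Put $c'=\Gamma_0^{21}(\Gamma_0^{11})^{-1}$ and $\Sigma=\Gamma_0^{22}-c'\Gamma_0^{11}c'^*$. Replacing $y$ by $y+c_0x$ adds $c_0$ to both $c$ and $c'$, and leaves $\mathbf x,\mathbf y,\Sigma$ unchanged. So $c'-c$ and $\Sigma$ are functions of $(\mathbf x,\mathbf y)$.

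Replacing $y$ by $Gy$, with $G\in GL_d(\C)$, sends $\Sigma$ to $G\Sigma G^*$ and $S_{00}$ to $GS_{00}G^*$. It multiplies $g\,d\mathbf y$ by $|\det G|^2$ raised to the power
\[
(n+1)(b-\kappa-2p)-nb+2nq+(2n+1)d=\delta-p-q=0 .
\]
Let $dG$ be a Haar measure on the unimodular group $GL_d(\C)$. Choose $f\ge0$, continuous with compact support in the positive definite matrices, such that $\int f(GG^*)\,dG=1$. Then $\int f(G\Sigma G^*)\,dG=1$ for every $\Sigma>0$. By the invariance of $g\,d\mathbf y$,
\begin{align*}
\int f(\Sigma)\,g\,d\mathbf y&=\iint f(\Sigma)f(GS_{00}G^*)\,g\,d\mathbf y\,dG\\
&=\iint f(G^{-1}\Sigma G^{-*})f(S_{00})\,g\,d\mathbf y\,dG=\int f(S_{00})\,g\,d\mathbf y .
\end{align*}
The last integral does not depend on $\mathbf x$. Let $f_1$ be a probability density. If we weight \eqref{product} by $f_1(c')f(\Sigma)$, the marginal of $\mathbf x$ is thus proportional to $h^{(q)}d\mathbf x$.

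We compute the same marginal from the definition of the lift. Since $C$ is lower triangular, the corner of $C\mu C^*$ is $C^{11}\mu^{11}(C^{11})^*$. Moreover
\[
(\det\Gamma_0)^{\delta-2p}d\Gamma_0=(\det\Gamma_0^{11})^{\delta-2q}d\Gamma_0^{11}\;dc'\;(\det\Sigma)^{\delta-2p}d\Sigma .
\]
So the marginal is a finite positive multiple of the lift, in size $q$, of the law of the moments of $\mu^{11}$. By \eqref{hn} this law is $\PP^{q,n}_{\kappa,\delta}$, for every $n$.\fin

\subsection{Proof of Theorem \ref{gauss}}

We verify \eqref{loopeq}. We first prove an equation in the plane, then restrict it to a small circle, and finally rescale.

Put $\eta=2ps$ and $k_0=\max(6,p^2+1)$. The assumption on $\kappa$ gives $\eta<1/(3p^4)$, so
\begin{equation}\label{small}
45\,\eta<1,\qquad \tbinom{k_0}{2}\,\eta<1 .
\end{equation}
Constants may depend on $\kappa$ and $p$. The construction \emph{with cutoff $\chi$} is \eqref{psi} with every $\xi_i$ replaced by $\chi\xi_i$.

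\subsubsection{Moments and nondegeneracy}

\begin{lemma}\label{mom}
Let $0\le\chi\le1$. Let $\sigma$ be area or the uniform law on a circle, and let $M_i=\psi_i\psi_i^*\wick{X_i}\sigma$, with cutoff $\chi$. For $k\le k_0$, uniformly in $\chi$ and $\sigma$,
\[
\E\prod_{l=1}^k\tr M_i(dz_l)\lesssim\prod_{l<l'}\dd(z_l,z_{l'})^{-(2p-2i+1)s}\prod_l\sigma(dz_l).
\]
\end{lemma}

\pf For $i=p$ this is the usual formula for the moments of a chaos. Let $i<p$ and assume the bound for $i+1$. Given everything except $\xi_i$, the vector $\psi_i$ is Gaussian. So the conditional mean of $\prod_l|\psi_i(z_l)|^2$ is $\lesssim\prod_l(1+v(z_l))$, where
\[
v(z)=\int|\mathcal K(z,w)|^2\,\wick{-X_i(w)}\tr M_{i+1}(dw)
\]
and $M_{i+1}$ is taken over area. Expand the product, with one variable $w_l$ for each factor $v(z_l)$.

The field $X_i$ is independent of $M_{i+1}$. Averaging over it gives a factor $\dd^{-s}$ for each pair of $z$'s and each pair of $w$'s, and a factor $\dd^{s}\le2^s$ for each mixed pair. Of the latter we keep only $\dd(z_l,w_l)^s$. With $t=(2p-2i)s$, it remains to bound
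\[
\int\prod_{l<l'}\dd(w_l,w_{l'})^{-t}\prod_l\pi_{z_l}(dw_l),\qquad
\pi_z(dw)=|\mathcal K(z,w)|^2\,\dd(z,w)^s\,d^2w .
\]
Apply H\"older's inequality with one factor for each pair, and then Proposition \ref{conv} twice to each factor. This is allowed by \eqref{small}. The integral is $\lesssim\prod_{l<l'}\dd(z_l,z_{l'})^{-t}$.\fin

Write $M^\chi$ for the measure \eqref{chaos} with cutoff $\chi$. By the lemma, $\tr M^\chi(\T)$ is bounded in $L^{p^2+1}$, uniformly in $0\le\chi\le1$. Since $\mathsf w(M)\le(\tr M(\T))^{p^2}$, the weight is integrable.

Let $e_i(z)$ be the density of $\E[|\psi_i-\psi_i^\chi|^2\wick{X_i}\sigma]$ with respect to $\sigma$. The same computation gives $e_p=0$ and $e_i(z)\lesssim\int(e_{i+1}+(1-\chi)^2)\,d\pi_z$. By dominated convergence,
\begin{equation}\label{IR}
\E\|M^\chi-M\|_{\rm TV}\to0\qquad\text{when }\chi\to1\text{ pointwise.}
\end{equation}

\begin{lemma}\label{nondeg}
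Almost surely, $D_n(M)>0$ for all $n\ge0$.
\end{lemma}

\pf Fix $n$ and condition on the fields. The measures $m$ and $N_i$ have full support. For measures $\nu_1,\dots,\nu_{p-1}$ with disjoint compact supports in the open unit disc, let $g=(g_1,\dots,g_p)^T$ be given by $g_1=1$ and
\[
g_j(w_0)=\int\prod_{i=1}^{j-1}\frac{\nu_i(dw_i)}{w_{i-1}-w_i}.
\]

First let the $\nu_i$ be the length measures of disjoint segments. A relation $\sum_jq_jg_j=0$ with polynomial coefficients, valid on an arc outside the first segment, extends to the complement of that segment. Its jump across the segment is a relation of the same kind for $\nu_2,\dots,\nu_{p-1}$. By induction all $q_j$ vanish. Hence $D_n(gg^*m)>0$. By weak approximation, this remains true for some $\nu_i=h_iN_i$ with bounded $h_i\ge0$.

Now write $(\xi_i)=(\xi_i^\perp)+t\,(h_iN_i)$, where $t$ is a nondegenerate real Gaussian variable independent of $\xi^\perp$. As an element of $L^2(m)$, the $j$-th coordinate of $\psi_1$ is a polynomial in $t$ with leading term $t^{j-1}g_j$. So $D_n(M)$ is a polynomial in $t$ with leading coefficient $D_n(gg^*m)$. It is almost surely nonzero.\fin

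\subsubsection{An equation in the plane}

Let $B=\{|z|\le1/2\}$. From now on $\chi$ is smooth, supported in the interior of $B$, equal to $1$ near $0$, and $0\le\chi\le1$. On $B$ we have $\dd(z,w)=|z-w|$ and $\mathcal K(z,w)=1/(z-w)$. Let $M_i$ be as in Lemma \ref{mom}, with $\sigma$ the area on $B$.

To record the effect of the cutoff, put $\tilde\psi_p=0$ and
\[
\tilde\psi_i(z)=\begin{pmatrix}0\\[2pt] \int\frac{1}{z-w}\,(2\partial\chi\,\psi_{i+1}+\chi\tilde\psi_{i+1})(w)\,\xi_i(dw)\end{pmatrix},
\qquad \tilde M_i=\tilde\psi_i\psi_i^*\wick{X_i}\sigma .
\]
Lemma \ref{mom} holds, with the same proof, for the stacked vector $(\psi_i,\tilde\psi_i)$. Coordinates of $\psi_i$ are now numbered from $0$.

Consider a function $\Psi(z,M)$ of a point and a matrix measure on $B$. Let $\Psi'_{be}(z,z',M)$ be its derivative with respect to $M_{be}(dz')$. We call $\Psi$ a \emph{test functional} if two conditions hold. It vanishes for $z$ outside a fixed compact subset of the interior of $B$. Further, $\Psi$, its gradient in $z$, and $\Psi'$ are continuous for the weak topology and are $O((1+\tr M(B))^3)$.

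\begin{prop}\label{bulk}
Let $(M,\tilde M)=(M_i,\tilde M_i)$. For every test functional $\Psi$ and all indices $a,c$,
\begin{equation}\label{kz}
\E\int\partial_z\Psi\,dM_{ac}+\E\int\Psi\,d\tilde M_{ac}
=\frac1\kappa\,\E\iint\sum_{b,e}\frac{\Psi'_{be}(z,z',M)}{z-z'}\,M_{bc}(dz)\,M_{ae}(dz').
\end{equation}
\end{prop}

\pf It suffices to treat $\Psi=f(z)F(M)$, with $f$ smooth and $F$ a smooth compactly supported function of finitely many continuous linear statistics. Indeed, in a general $\Psi$ replace $M$ by $\sum_lM(h_l)\delta_{x_l}$, for a fine continuous partition of unity $(h_l)$ and points $x_l\in\operatorname{supp}h_l$. Truncate at large total mass, and approximate in $C^1$ by sums of products. Lemma \ref{mom} gives dominated convergence at each stage.

We use downward induction on $i$, and write $M'=M_{i+1}$, $\tilde M'=\tilde M_{i+1}$. The initial case $i=p$ is the computation below with all indices equal to $0$.

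\step{Step 1: regularization.}
Let $\varrho_\epsilon$ be a smooth radial mollifier supported in $\{|z|\le\epsilon\}$, and let $\epsilon'\le\epsilon$ be small. Put
\[
K=z^{-1}*\varrho_\epsilon*\varrho_\epsilon,\qquad J=z^{-1}*\varrho_{\epsilon'}*\varrho_{\epsilon'},\qquad
X=X_i*\varrho_{\epsilon'},\qquad V_\pm=\wick{\pm X}.
\]
The kernels $K$ and $J$ are odd, equal to $1/z$ for $|z|\ge2\epsilon$, and $\lesssim(|z|+\epsilon')^{-1}$ in modulus. Also $|\partial\bar K|\lesssim\epsilon^{-2}\one_{|z|\le2\epsilon}$. The covariance $\mathsf c(z-w)$ of $X$ on $B$ satisfies $\partial\mathsf c=-J/\kappa$, and $e^{\mathsf c(z)}$ is comparable to $(|z|+\epsilon')^{-s}$.

In the last stage of the construction, replace $X_i$ by $X$ and the Cauchy kernel by $K$. Then $\psi=(1,K*\zeta)$, $\tilde\psi=(0,K*\tilde\zeta)$ and $M=\psi\psi^*V_+d^2z$. Here $\zeta,\tilde\zeta$ are conditionally circular Gaussian noises. The conditional covariances of $\zeta$ and $\tilde\zeta$ with $\zeta$ are
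\[
Q=\chi^2V_-M',\qquad \tilde Q=V_-\big(\partial(\chi^2)M'+\chi^2\tilde M'\big).
\]

Let $\epsilon'\to0$ with $\epsilon$ fixed. The chaos measures converge weakly in probability and $K$ is smooth, so $(M,\tilde M)$ converges in law. Then let $\epsilon\to0$. Since $\int_{|z|\le1}|K-z^{-1}|^2|z|^sd^2z\to0$, we recover $(M_i,\tilde M_i)$. The bounds of Lemma \ref{mom} hold uniformly in $\epsilon'\le\epsilon$. They give uniform integrability and control the diagonal $z=z'$. It is thus enough to prove \eqref{kz} for the regularized model, with $J(z-z')$ on the right, up to an error tending to $0$ with $\epsilon$, uniformly in $\epsilon'\le\epsilon$.

\step{Step 2: Gaussian integration by parts.}
For $b\ge1$ let $\alpha_b(w)$ and $\beta_b(w)$ be the derivatives with respect to $\zeta_b(dw)$ and $\bar\zeta_b(dw)$. They are commuting derivations, with
\[
\alpha_b(w)\psi_a(u)=\delta_{ab}K(u-w),\quad \beta_b(w)\bar\psi_a(u)=\delta_{ab}\overline{K(u-w)},\quad
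\alpha_b\bar\psi=\beta_b\psi=0 .
\]
We use the following standard rules inside expectations.
\begin{itemize}
\item A factor $\zeta_a(dw)$ may be replaced by the operator $\sum_eQ_{ae}(dw)\beta_e(w)$. The same holds for $\tilde\zeta_a$, with $\tilde Q$.
\item A factor $\bar\zeta_c(dw)$ may be replaced by $\sum_bQ_{bc}(dw)\alpha_b(w)$.
\item Differentiation with respect to the covariance $Q_{bg}(dw)$ acts as $\alpha_b(w)\beta_g(w)$.
\end{itemize}
Put
\[
H=\bar\psi_c(z)F,\qquad \Lambda_b=\bar\psi_c(z)V_+(z')\sum_eF'_{be}(z')\bar\psi_e(z').
\]
Then $\alpha_b(w')H=\int K(z'-w')\Lambda_b\,d^2z'$. For a kernel $k(z,z',w,w')$ and $a,b\ge1$ let
\[
[k]_{ab}=\E\int f(z)V_+(z)\,k\sum_{e,g\ge1}Q_{ae}(dw)Q_{bg}(dw')\,\beta_e(w)\beta_g(w')\Lambda_b\;d^2z\,d^2z' .
\]
If $a=0$ we omit $w$ and every factor containing it. If $b=0$ we do the same with $w'$. Applying the first rule to $\psi_a(z')$ and $\psi_b(z)$, the right side of \eqref{kz} becomes
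\begin{equation}\label{rhs}
\frac1\kappa\sum_{b\ge0}\big[J(z-z')K(z'-w)K(z-w')\big]_{ab}.
\end{equation}

The first term on the left of \eqref{kz} is $-\int f\,\partial U\,d^2z$, where $U(z)=\E[V_+(z)\psi_a(z)H]$. For $a\ge1$,
\[
U(z)=\sum_e\E\int\chi^2(w)K(z-w)\,\Theta_e\,M'_{ae}(dw),\qquad
\Theta_e=\E[V_+(z)V_-(w)\beta_e(w)H\mid M'] .
\]
We differentiate by means of
\begin{equation}\label{split}
\chi^2\partial_z(K\Theta_e)=\chi^2K\,(\partial_z+\partial_w)\Theta_e-\partial_w(\chi^2K\Theta_e)+\partial(\chi^2)K\Theta_e .
\end{equation}

For fixed $z$, the third rule shows that $\chi^2K\Theta_e$ is a test functional of $(w,M')$. Apply the induction hypothesis to the second term of \eqref{split}. The resulting term in $\tilde M'$ and the third term of \eqref{split} together contribute $\E[F\int f\,d\tilde M_{ac}]$ to $\int f\,\partial U$. After an exchange of $w$ and $w'$, the remaining contribution is
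\[
\frac1\kappa\sum_{b\ge1}\Big[\frac{K(z-w')K(z'-w)}{w-w'}\Big]_{ab}.
\]

In the first term of \eqref{split}, differentiating $V_+(z)V_-(w)$ brings down $\partial X(z)-\partial X(w)$. Integration by parts in $X$ turns this factor into $-1/\kappa$ times the derivative in the direction $h=J(z-\cdot)-J(w-\cdot)$. Since $h(z)=h(w)$, this derivative does not affect $V_+(z)V_-(w)$. It changes $Q$ by $-hQ$. Through the factor $V_+$ in $M$, it changes $H$ by $\int h(z')\sum_{b\ge0}\psi_b(z')\Lambda_b\,d^2z'$. For $a=0$ only this last computation is needed, with $h=J(z-\cdot)$.

Altogether the left side of \eqref{kz} equals $\kappa^{-1}\sum_{b\ge0}[k_{ab}]_{ab}-\mathcal R$, where for $a,b\ge1$
\begin{align*}
k_{00}&=J(z-z'),\\
k_{0b}&=K(z'-w')\{J(z-z')-J(z-w')\},\\
k_{a0}&=K(z-w)\{J(z-z')-J(w-z')\},\\
k_{ab}&=K(z-w)K(z'-w')\{J(z-z')-J(w-z')-J(z-w')+J(w-w')\}\\
&\qquad-K(z-w')K(z'-w)/(w-w') .
\end{align*}
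The term $\mathcal R$ comes from the derivatives falling on $H$ or $\beta_e(w)H$. For $a=0$ it is $\E\int fV_+\,\partial\bar\psi_c\,F\,d^2z$. For $a\ge1$, since $\partial_z+\partial_w$ annihilates $\overline{K(z-w)}$,
\begin{equation}\label{contact}
\begin{aligned}
\mathcal R=\sum_e\E\iint &f(z)V_+(z)K(z-w)\\
&\times\big\{\partial\bar\psi_c(z)\,\beta_e(w)F+\bar\psi_c(z)\,\partial_w\beta_e(w)F\big\}\,Q_{ae}(dw)\,d^2z .
\end{aligned}
\end{equation}

\step{Step 3: partial fractions.}
If all mutual distances exceed $2\epsilon$, then $k_{ab}$ equals the kernel in \eqref{rhs}. This is immediate if $a=0$ or $b=0$. Otherwise it follows from
\begin{multline*}
\frac1{(z-w)(z'-w')}\Big\{\frac1{z-z'}-\frac1{w-z'}-\frac1{z-w'}+\frac1{w-w'}\Big\}\\
=\frac1{(z-w')(z'-w)}\Big\{\frac1{z-z'}+\frac1{w-w'}\Big\}.
\end{multline*}
Each term of $\mathcal R$ contains a factor $\partial\bar K$. So every error term is an integral over configurations in which two variables are within $2\epsilon$ of each other. It remains to find an integrable majorant independent of $\epsilon$ and $\epsilon'$.

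\step{Step 4: domination.}
We attach a graph to each term. A variable carrying $V_+$ is a positive vertex, and a variable carrying $Q$ is a negative vertex. Each factor $K$, $\bar K$, $J$ or $1/(w-w')$ is an edge, and $\partial\bar K$ is a double edge. We have
\[
\beta_e(w)F=\int\overline{K(u-w)}\sum_bF'_{be}(u)\psi_b(u)V_+(u)\,d^2u ,
\]
and similar formulas for $\alpha$ and for derivatives of $F$. Thus a derivation falling on $F$ creates a pendant positive vertex $u$ carrying one factor $\psi(u)$ or $\bar\psi(u)$.

At the end we bound the derivatives of $F$ by constants. We bound the conditional mean of the product of the remaining factors $|\psi(u)|$ by a constant times $\prod_u\big(1+\int|K(u-w'')|^2\tr Q(dw'')\big)$. This may attach to each such $u$ a new negative vertex, by a double edge which we call private.

We claim that every graph is the union of a forest and of a matching between positive and negative vertices. Each double edge coming from $\partial\bar K$, and each private edge, is shared between the two. There are three cases.
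\begin{itemize}
\item[(a)] In $[k]_{ab}$, each product of kernels in $k_{ab}$ or in \eqref{rhs} is a tree. If a $\beta$ falls on $F'$, its pendant edge goes into the forest. If it falls on $\bar\psi(z)$ or $\bar\psi(z')$, its edge goes into the matching. That factor is then used up, so its vertex gets no other matching edge.
\item[(b)] In the first part of \eqref{contact}, apply the second rule to $\partial\bar\psi_c(z)$. This gives a double edge $zw'$ and an operator $\alpha(w')$, besides the edges $zw$ and $wu$. If $\alpha(w')$ falls on $\psi(u)$, we put $w'u$ into the matching, and $u$ gets no private edge. Otherwise it creates a pendant vertex. The case $a=0$ is the same without $w$ and $u$.
\item[(c)] In the second part of \eqref{contact} there are an edge $zw$ and a double edge $wu$. If $b\ge1$, apply the first rule to $\psi_b(u)$, so that $u$ gets no private edge. This gives an edge $uw'$ and an operator $\beta(w')$. If $\beta(w')$ falls on $\bar\psi_c(z)$, we put $w'z$ into the matching, and $z$ gets no private edge. Otherwise it creates a pendant vertex.
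\end{itemize}
In all cases there are at most $10$ vertices, of which at most $6$ are negative.

Now average over $X$ and use Lemma \ref{mom} for $M'$. Up to a constant, we get at most a factor $|x-x'|^{-\eta}$ for each pair of vertices of equal sign, and $(|x-x'|+\epsilon')^s$ for each pair of opposite sign. A double edge joins vertices of opposite sign, so it contributes $\lesssim|x-x'|^{s-2}$. A single edge contributes $\lesssim|x-x'|^{-1}$. The resulting majorant does not depend on $\epsilon$ or $\epsilon'$.

Each pair of vertices has total exponent less than $2$. A set of $k\ge3$ vertices contains at most $k-1+\lfloor k/2\rfloor\le2k-3$ edges. Its total exponent is at most $2k-3+45\eta<2(k-1)$. By Proposition \ref{count} the majorant is integrable, and the errors tend to $0$.\fin

\subsubsection{Restriction to a circle}

Fix $r<1/8$. Let $M^r$ and $\tilde M^r$ be the measures $M_1$ and $\tilde M_1$ over the uniform law on $\{|z|=r\}$, transported to $\T$. Let $S_r$ be the integral of $|\psi_1|^2+|\tilde\psi_1|^2$ against the chaos of $X_1$ on that circle. Functions in $C_c^\infty(\mathcal C_n)$ are extended by zero.

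\begin{lemma}\label{circle}
For $F\in C_c^\infty(\mathcal C_n)$ and $|j|\le n$,
\[
\big|\E\big[\big(\DD_{j,Y}F-\kappa j\tr(Y\Gamma_j)F\big)(M^r)\big]\big|\lesssim r\,\|Y\|\;\E\big[|F(M^r)|\,S_r\big],
\]
with a constant depending only on $\kappa$ and $p$.
\end{lemma}

\pf Here $M=M_1$ is the measure over area. Let $\sigma_\tau\lesssim1/\tau$ be a smooth radial probability density supported in $\{||z|-r|\le\tau\}$. Put $u=z/|z|$, $u'=z'/|z'|$ and $\Gamma_k^\tau=\int u^k\sigma_\tau\,dM$.

Compute the two-point function of $(M,\tilde M)$ by Wick's formula, as in Lemma \ref{mom}. It does not depend on the base measures at the two points, and it is $\lesssim|z-z'|^{-\eta}$. It is continuous for $z\ne z'$, because the integrands in the variables $w$ are then locally uniformly integrable. Hence $\Gamma^\tau_k\to\Gamma_k(M^r)$ in $L^2$ as $\tau\to0$, and likewise for $\tilde M$.

Apply \eqref{kz} to $z\,u^j\sigma_\tau F(\Gamma^\tau)$, and the conjugate equation to $\bar z\,u^j\sigma_\tau F(\Gamma^\tau)$. Contract both with $Y$ and subtract. Since $(z\partial-\bar z\bar\partial)(u^j\sigma_\tau)=ju^j\sigma_\tau$, the left side is $j\,\E[\tr(Y\Gamma_j^\tau)F]$ plus terms in $\tilde M$. The limit of these terms obeys the bound of the lemma.

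On the right, exchange $z$ and $z'$ in the conjugate term. We obtain $\kappa^{-1}$ times the mean derivative of $F$ in the direction
\[
\dot\Gamma_k=\iint\Big\{\frac{z\,u^ju'^k}{z-z'}+\frac{\bar z'\,u^ku'^j}{\bar z-\bar z'}\Big\}\,
\sigma_\tau(z)\sigma_\tau(z')\,M(dz)YM(dz').
\]
Put $g=\frac12(u^ju'^k+u^ku'^j)$ and
\[
\Pi=\frac z{z-z'}+\frac{\bar z'}{\bar z-\bar z'}=\frac{|z|^2-|z'|^2}{|z-z'|^2}.
\]
The expression in braces equals
\[
\frac{u\,(u^ju'^k-u^ku'^j)}{u-u'}+\Pi g+O\Big(\frac{||z|-|z'||}{|z-z'|}\Big).
\]
The first term gives $\DD_{j,Y}\Gamma_k^\tau$, by \eqref{field}. The last term gives a contribution tending to $0$ in $L^1$, by Proposition \ref{annulus} with $t=1-\eta$. It remains to prove that
\[
Z_\tau=\iint\Pi g\;\sigma_\tau(z)\sigma_\tau(z')\,M(dz)\otimes M(dz')\longrightarrow0\quad\text{in }L^2 .
\]

Let $\rho(z_1,\dots,z_4)$ be the density of $\E[M(dz_1)\otimes\dots\otimes M(dz_4)]$. Let $P_{ll'}$ exchange two tensor factors, and put $\Omega=\prod_{l<l'}|z_l-z_{l'}|^{-\eta}$. Then $\|\rho\|\lesssim\Omega$. Taking in \eqref{kz} a product of three linear statistics gives, in the sense of distributions,
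\[
\partial_l\rho=-\frac1\kappa\sum_{l'\ne l}\frac{P_{ll'}\rho}{z_l-z_{l'}}+O(\Omega),
\]
together with the adjoint equation.

Let $\Delta$ be the distance between $\{z_1,z_2\}$ and $\{z_3,z_4\}$, and suppose $|z_1-z_2|\le\Delta/2$. Rotate $z_1,z_2$ about their midpoint by an angle $\vartheta$. With $P=P_{12}$, along almost every orbit,
\[
\frac{d\rho}{d\vartheta}=-\frac i\kappa\,(P\rho-\rho P)+O\Big(\frac{|z_1-z_2|}{\Delta}\,\Omega\Big).
\]
The blocks $\rho^\pm=(1\pm P)\rho(1\mp P)$ therefore solve $d\rho^\pm/d\vartheta=\mp is\rho^\pm$, up to the same error. They are $2\pi$-periodic and $s$ is not an integer. So they are themselves of the size of the error. Since $\rho^++\rho^-=2(\rho-P\rho P)$, we get
\[
\|\rho-P\rho P\|\lesssim\big(|z_1-z_2|/\Delta\big)^{1/2}\,\Omega .
\]
This bound is trivial when $|z_1-z_2|>\Delta/2$.

Exchanging $z_1$ and $z_2$ turns $\rho$ into $P\rho P$, and $\Pi g$ is antisymmetric. Hence
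\[
\E\|Z_\tau\|^2\lesssim\int|\Pi(z_1,z_2)|\,|z_1-z_2|^{\frac12-\eta}\;|\Pi(z_3,z_4)|\,|z_3-z_4|^{-\eta}\;
\Delta^{-\frac12-4\eta}\prod_l\sigma_\tau(z_l)\,d^2z_l .
\]
As $\frac12+4\eta<1$, the power of $\Delta$ has bounded mean under joint rotations of $z_3,z_4$ about $0$. Proposition \ref{annulus} now gives $\E\|Z_\tau\|^2\lesssim\tau^{1/2-2\eta}\to0$.\fin

\subsubsection{Rescaling and conclusion}

Fix $n,j,Y$ and $F\in C_c^\infty(\mathcal C_n)$. For a matrix measure $\nu$ on $\T$ put
\[
\mathcal L(\nu)=\int_\LL\big(\DD_{j,Y}F-\kappa j\tr(Y\Gamma_j)F\big)(C\nu C^*)\,\lambda_0(dC).
\]
The measure $\lambda_0$ has density proportional to $\prod_iC_{ii}^{-4p+2(p-i)+1}$. The map $C\mapsto CG$ has Jacobian $\prod_iG_{ii}^{2(p-i)+1}$. Therefore
\begin{equation}\label{cov}
\mathcal L(G\nu G^*)=\prod_iG_{ii}^{\,4i-2}\;\mathcal L(\nu),\qquad G\in\LL .
\end{equation}
In particular $\mathcal L(\nu)=\mathsf w(\nu)\mathcal L(\nu^\circ)$ if $\nu(\T)>0$, and $\mathcal L(\nu)=0$ otherwise. On normalized measures $\mathcal L$ is bounded and continuous.

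Let $F_C(\nu)=F(C\nu C^*)$. By \eqref{field}, $(\DD_{j,Y}F)(C\nu C^*)=\DD_{j,C^*YC}F_C(\nu)$. Apply Lemma \ref{circle} to $F_C$ and $C^*YC$, and integrate over $C$. Write $\Gamma_0=M^r(\T)$. The set of $C$ with $F_C(M^r)\ne0$ has $\lambda_0$-measure $\lesssim\mathsf w(M^r)$, and on it $\|C\|^2\lesssim\|\Gamma_0^{-1}\|$. Since $\mathsf w$ contains the factor $\det\Gamma_0$, we have $\mathsf w(M^r)\|\Gamma_0^{-1}\|\lesssim(\tr\Gamma_0)^{p^2-1}$. By Lemma \ref{mom} and \eqref{small},
\begin{equation}\label{tozero}
|\E\mathcal L(M^r)|\lesssim r\,\E S_r^{p^2}\lesssim r^{1-\binom{p^2}{2}\eta}\longrightarrow0\qquad(r\to0).
\end{equation}

We now rescale the circle. Let $x_i$ be the mean of $X_i$ on $\{|z|=r\}$ and put $X_i'(w)=X_i(rw)-x_i$. The fields $X_i'$ have the same law as the $X_i$. For $|w|\le1/r$,
\[
\operatorname{Var}x_i=-s\log r,\qquad \operatorname{Cov}(X_i'(w),x_i)=-s\log|w|_+ ,
\]
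and therefore
\[
\wick{\pm X_i(rw)}=e^{\pm x_i}\,r^{s/2}\,|w|_+^{s}\;\wick{\pm X_i'(w)}.
\]

The scaling of area in $\xi_i$ compensates that of the Cauchy kernel. Replacing the Cauchy kernel by $\mathcal K$ adds a constant vector at each stage of \eqref{psi}. It thus multiplies $\psi_1$ by a unipotent lower triangular matrix independent of $z$. Hence $M^r=GM^\flat G^*$, where $M^\flat$ is the measure \eqref{chaos} built from $X'$ with cutoff $\chi(rw)|w|_+^s$, and where $G\in\LL$ satisfies $G_{ii}^2=e^{x_i}r^{s(2i-1)/2}$.

The factor in \eqref{cov} is then
\[
\prod_i\exp\Big((2i-1)x_i-\tfrac12(2i-1)^2\operatorname{Var}x_i\Big).
\]
By the Cameron--Martin formula, it shifts $X_i'$ by $-(2i-1)s\log|w|_+$ on $\{|w|\le1/r\}$. This leaves the chaos on $\T$ unchanged and multiplies each $N_i$ by $|w|_+^{-2s}$. It cancels exactly the factor $|w|_+^s$ in the cutoff. Thus
\[
\E\mathcal L(M^r)=\E\mathcal L\big(M^{\chi(r\,\cdot)}\big).
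\]

Let $r\to0$, and let $M$ again be the chaos \eqref{chaos}. By \eqref{IR}, Lemma \ref{nondeg} and the bound in $L^{p^2+1}$, the right side tends to $\E\mathcal L(M)$. With \eqref{tozero} we obtain
\[
\E\big[\mathsf w(M)\,\mathcal L(M^\circ)\big]=0 .
\]
This is \eqref{loopeq}, with $\delta=0$, for the weighted law of the first $n$ moments of $M^\circ$. That law is carried by $\mathcal M_n$, by Lemma \ref{nondeg}. By Theorem \ref{loop} it equals $\PP^{p,n}_{\kappa,0}$, for every $n$.\fin

\subsection{Proof of Corollary \ref{scalar}}

(i) Let $Z(x)=\int_{A^*A<I_p}\det(I_p-A^*A)^xdA$. As in \citet{GNRW}, the polar decomposition reduces $Z$ to a matricial Beta integral. It is proportional to $\prod_{i=1}^p\Gamma(x+i)/\Gamma(x+p+i)$, where $\Gamma$ is Euler's function. So $1/Z$ is a polynomial. The Hellinger affinity of the laws with exponents $x$ and $x+t$ is therefore
\[
Z(x+t/2)\big/\sqrt{Z(x)Z(x+t)}=1-O(x^{-2}).
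\]
Kakutani's theorem gives the equivalence for different $\delta$.

The map $\mu\mapsto U\mu U^*$, with $U$ unitary, conjugates each $A_k$ and preserves the law. We may thus take for $v$ the first basis vector. Theorem \ref{corner} with $q=p-1$ applies for all $\kappa>0$. It shows that the corner of size $p-1$ has a law equivalent to $\PP^{p-1}_{\kappa,2p-1}$. We conclude by induction on $p$.

(ii) By Theorem \ref{corner} with $q=1$, the measure $v^*\mu v$ has law $\PP^1_{\kappa,p+1}$. Its density with respect to $\PP^1_{\kappa,1}$ is the limit of the normalized products $\prod_{k\le n}(1-|A_k|^2)^p$. By \eqref{mass} this limit is proportional to $m(\T)^{-p}$.

(iii) A nonnegative matrix has rank at most one if all its principal $2\times2$ minors vanish. By the argument for (i) we may thus assume $p=2$. Fix $z\in\T$. By \eqref{szego},
\[
W_k=\omega_{k-1}^{-1}H_k\,\omega_{k-1}^{-*},\qquad H_k=(I_2-B_k)^{-1}(I_2-B_kB_k^*)(I_2-B_k)^{-*},
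\]
where $B_k=A_k^*z\varphi_{k-1}\omega_{k-1}^{-1}$. Since $\varphi_{k-1}\omega_{k-1}^{-1}$ is unitary, $B_k$ has the law of $A_k$ and is independent of $A_1,\dots,A_{k-1}$. Averaging $H_k$ over the phase of $B_k$ gives $\sum_{l\ge0}B_k^l(I_2-B_kB_k^*)B_k^{*l}=I_2$. So $(W_k)$ is a martingale, and comparing moments gives $\E[\mu\mid A_1,\dots,A_n]=W_n\,d\theta/2\pi$.

For $2\times2$ matrices $H\ge0$ and $G>0$ with $\det G=1$, we have $\sqrt{\det H}\le\frac12\tr(GH)$. Taking $G=\sqrt{\det W_n}\,W_n^{-1}$ yields
\[
\E\int\sqrt{\det(d\mu/d\tr\mu)}\;d\tr\mu\le\E\int\sqrt{\det W_n}\,\frac{d\theta}{2\pi}=\prod_{k\le n}\E\sqrt{\det H_k}.
\]
If $h_1,h_2$ are the eigenvalues of $H_k$, then $1-\E\sqrt{\det H_k}=\frac12\E(\sqrt{h_1}-\sqrt{h_2})^2$. By \eqref{dens}, $\sqrt{\kappa k}\,B_k$ converges in law to a Ginibre matrix. Also $H_k=I_2+B_k+B_k^*+O(\|B_k\|^2)$ near $B_k=0$. By Fatou's lemma, $\liminf_k k\,(1-\E\sqrt{\det H_k})>0$. So the product tends to $0$.\fin

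\subsection{Proof of Corollary \ref{uniform}}

By \eqref{jac} the matrices $A_{n+1-k}$ are independent, with exponents $2p(k-1)$. These are the exponents in \eqref{dens} for $\kappa=2p$ and $\delta=0$. So the first $n$ moments of $\mu_n$ have law $\PP^{p,n}_{2p,0}$, which gives the convergence. The other assertions follow from Corollary \ref{scalar}.\fin

\section{Appendix: some integral estimates}

\begin{prop}\label{conv}
Let $0<s<1$ and $\pi_z(dw)=|\mathcal K(z,w)|^2\dd(z,w)^sd^2w$. For $0\le t\le1$, uniformly in $z$ and $x$,
\[
\int\dd(w,x)^{-t}\,\pi_z(dw)\lesssim\dd(z,x)^{-t}.
\]
\end{prop}

\pf We have $\pi_z(dw)\le\dd(z,w)^{s-2}|w|_+^{-4}d^2w$. The function $\dd$ and the measure $|w|_+^{-4}d^2w$ are comparable to the distance and the area on the sphere, so we may work there. In particular $\pi_z$ has bounded mass. This settles the region where $\dd(w,x)\ge\dd(z,x)/2$. On the rest, $\dd(z,w)\ge\dd(z,x)/2$, and the integral is $\lesssim\dd(z,x)^{s-2}\dd(z,x)^{2-t}$.\fin

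The next statement is the classical power counting criterion.

\begin{prop}\label{count}
Let $a_{ll'}\ge0$ for $1\le l<l'\le k$. Suppose that $\sum_{l<l',\ l,l'\in S}a_{ll'}<2(|S|-1)$ for every set $S$ with $|S|\ge2$. Then $\prod_{l<l'}|x_l-x_{l'}|^{-a_{ll'}}$ is integrable on $B^k$.
\end{prop}

\pf Split $B^k$ according to the minimal spanning tree of the points and the order $r_1\le\dots\le r_{k-1}$ of its edge lengths. Two points first connected by the $j$-th edge are at distance at least $r_j$. So the integrand is at most $\prod_jr_j^{-b_j}$, where $b_j$ is the sum of the exponents of those pairs. The hypothesis, applied to the clusters formed by the first $j$ edges, gives $b_1+\dots+b_j<2j$. Hence $\prod_jr_j^{1-b_j}$ is integrable on $\{0<r_1\le\dots\le r_{k-1}\le1\}$.\fin

\begin{prop}\label{annulus}
Let $\sigma_\tau$ be as in the proof of Lemma \ref{circle}, with $r$ fixed. For $|t|<1$,
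\[
\iint\frac{||z|-|z'||}{|z-z'|^{2-t}}\,\sigma_\tau(z)\sigma_\tau(z')\,d^2z\,d^2z'\lesssim\tau^t .
\]
\end{prop}

\pf The numerator is at most $\min(2\tau,|z-z'|)$. A disc of radius $x$ has $\sigma_\tau$-mass $\lesssim\min(x^2/\tau,x)$. Summing over dyadic values of $x=|z-z'|$ gives the bound $\sum_{x\le\tau}x^{t+1}/\tau+\sum_{x>\tau}\tau x^{t-1}\lesssim\tau^t$.\fin

\end{document}
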